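\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}

\title{An explicit mixing rank one perturbation\\ of a unitary operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shkarin proved that a rank two perturbation of a unitary operator can be
hypercyclic, and Grivaux lowered the rank to one. We give a self-contained
proof, about a page long, that a rank one perturbation can even be mixing.
The operator is the Cayley transform of the triangular matrix
$\bigl(2^{-j-k}\max(k-j,0)\bigr)_{j,k\ge1}$. A variant of the construction
gives examples whose spectrum is any prescribed non-empty closed subset of
the circle.
\end{abstract}

\section{Introduction}

A bounded operator $T$ on a separable complex Hilbert space is
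\emph{hypercyclic} if some orbit $\{T^nx:n\ge0\}$ is dense. It is
\emph{mixing} if, for any non-empty open sets $U$ and $W$, we have
$T^n(U)\cap W\neq\varnothing$ for all large $n$.

\begin{theorem}\label{main}
There are a unitary operator $V$ and a rank one operator $R$ on $\ell^2$
such that $T=V+R$ is mixing, and in particular hypercyclic.
\end{theorem}

\paragraph{Previous results.}
Answering a question of Salas, Shkarin \cite{Sh} constructed a hypercyclic
operator $V+R$ with $V$ unitary and $R$ of rank at most two. His proof uses
Belov's theorem on the values of lacunary series. He asked whether rank one
is possible, and whether a finite rank perturbation of a hyponormal operator
can be mixing \cite[Questions 4.1 and 4.2]{Sh}.

Grivaux \cite{G1} obtained rank one by an inductive construction; her
operator can also be made chaotic and frequently hypercyclic. Baranov and
Lishanskii \cite{BL} gave a second inductive construction, in a model space.
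The simplest earlier proof we know is due to Baranov, Kapustin and Lishanskii
\cite{BKL}. They use Carleson's theorem to obtain a smooth analytic function
vanishing on a perfect subset of the circle $\T$, build a Hilbert space of
analytic functions from it, and restrict the backward shift to a closed span
of Cauchy kernels. In this way any perfect Carleson set occurs as both the
spectrum and the point spectrum.

All four proofs construct a large family of eigenvectors with unimodular
eigenvalues. They then invoke a hypercyclicity criterion of Bayart and
Grivaux \cite{BG} or of Grivaux \cite{G2}.

\paragraph{What is new.}
Our proof needs no eigenvector criterion, function theory, measure theory,
perfect set or inductive choice of parameters, and $V$ and $R$ are given by
formulas. It rests on the identity
\[
\max(j,k)-j=\max(k-j,0),
\]
which says that a symmetric matrix minus a rank one matrix can be strictly
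upper triangular with no zero on its superdiagonal. The Cayley transform
turns the symmetric matrix into a unitary operator and the triangular matrix
into a mixing one. Section~\ref{proof} contains the whole proof. It takes for
granted only linear algebra, the Neumann series, the unitarity of the Cayley
transform of a bounded self-adjoint operator, and Baire's theorem.

Theorem~\ref{main} answers both of Shkarin's questions at once; we have not
found an answer to the second one stated in the literature.
Section~\ref{spec}, which is not needed for Theorem~\ref{main}, shows that
the spectrum can be any non-empty closed subset of $\T$. This answers
\cite[Problem~2]{BL}.

\paragraph{Sources of the ideas.}
The statement of the Lemma below is known. It goes back to Salas' theorem
\cite{Sa} that the identity plus a weighted backward shift is hypercyclic;
see \cite[Theorem~2.2]{BM} or \cite[Corollary~5.1]{Sh2} for a general form.
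We prove it from scratch with one interpolation formula. The link between
such operators and translations appears in \cite{GS,CS}. The splitting of our
symmetric matrix is a discrete form of the classical splitting of a
Sturm--Liouville Green's function into a Volterra kernel and a rank one
kernel. Volterra rank one perturbations of compact self-adjoint operators are
studied, for other purposes, in \cite{BY}.

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $e_1,e_2,\dots$ be the standard basis of $\ell^2$, and let
$E_m=\operatorname{span}\{e_1,\dots,e_m\}$. We identify an operator $X$ with
its matrix $X_{jk}=\langle Xe_k,e_j\rangle$.

\begin{lemma}
Let $T$ be a bounded upper triangular operator on $\ell^2$ with $T_{jj}=1$
and $T_{j,j+1}\ne0$ for all $j$. Then $T$ is mixing and hypercyclic.
\end{lemma}

\begin{proof}
Fix $m\ge1$ and $x,y\in E_m$. Let $\PP_d$ be the space of polynomials of
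degree less than $d$, and let $(\tau p)(t)=p(t+1)$.

For $0\le k<2m$, the polynomial $(\tau-I)^kt^{2m-1}$ has degree exactly
$2m-1-k$, and the last non-zero coordinate of $(T-I)^ke_{2m}$ is in position
$2m-k$. Both vanish for $k=2m$. Hence
\[
J\colon (\tau-I)^kt^{2m-1}\longmapsto (T-I)^ke_{2m}\qquad(0\le k<2m)
\]
defines a linear isomorphism $J\colon\PP_{2m}\to E_{2m}$ with $TJ=J\tau$ and
$J(\PP_m)=E_m$.

Write $x=Jp$ and $y=Jq$ with $p,q\in\PP_m$, and define $r_n\in\PP_{2m}$ by
\begin{equation}\label{rn}
r_n(t)=\Bigl(1-\frac tn\Bigr)^{m}p(t)+\Bigl(\frac tn\Bigr)^{m}q(t-n).
\end{equation}
Then
\[
(\tau^nr_n)(t)=\Bigl(-\frac tn\Bigr)^{m}p(t+n)+\Bigl(1+\frac tn\Bigr)^{m}q(t).
\]
The coefficients of $q(t-n)$ and $p(t+n)$ are $O(n^{m-1})$. So $r_n\to p$ and
$\tau^nr_n\to q$ in the finite-dimensional space $\PP_{2m}$. Applying $J$, we
get
\[
Jr_n\to x\qquad\text{and}\qquad T^nJr_n\to y\qquad(n\to\infty).
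\]
Since $\bigcup_mE_m$ is dense, $T$ is mixing.

Consequently $\bigcup_nT^{-n}(W)$ is open and dense for every non-empty open
set $W$. Let $W$ run over a countable base. By Baire's theorem these sets
have a common point, and its orbit is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $j,k\ge1$ put
\[
A_{jk}=\frac{\max(j,k)}{2^{j+k}},\qquad
F_{jk}=\frac{j}{2^{j}}\cdot\frac1{2^{k}},\qquad
N_{jk}=A_{jk}-F_{jk}=\frac{\max(k-j,0)}{2^{j+k}}.
\]
These matrices have absolutely summable entries, so they define bounded (even
compact) operators. The operator $A$ is self-adjoint, $F$ has rank one, and
$N$ is strictly upper triangular with
\[
\|N\|\le\sum_{j,k}N_{jk}=\sum_{j\ge1}4^{-j}\sum_{d\ge1}d\,2^{-d}=\frac23<1.
\]
We may therefore define
\[
V=2(I-iA)^{-1}-I,\qquad T=2(I-iN)^{-1}-I.
\]
The operator $V=(I+iA)(I-iA)^{-1}$ is the Cayley transform of $A$, so it is
unitary. The difference
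\begin{equation}\label{res}
R=T-V=-2i\,(I-iN)^{-1}F\,(I-iA)^{-1}
\end{equation}
has rank one. Finally, the expansion
\[
T=I+2iN+2(iN)^2+2(iN)^3+\cdots
\]
shows that $T$ is upper triangular with $T_{jj}=1$ and
$T_{j,j+1}=2iN_{j,j+1}=i\,4^{-j}\neq0$. By the Lemma, $T$ is mixing and
hypercyclic.
\end{proof}

\section{A complement: prescribing the spectrum}\label{spec}

Adding the same real diagonal matrix to $A$ and to $N$ gives the following.

\begin{theorem}\label{second}
For every non-empty closed set $K\subseteq\T$, the operators in
Theorem~\ref{main} can be chosen so that
$\sigma(T)=\sigma_{\rm ess}(V)=K$.
\end{theorem}

\begin{proof}
\emph{The operators.}
Choose $\omega\in\T$ such that $-\omega$ is not an isolated point of $K$. The
map $C(z)=\omega\bigl(2(1-iz)^{-1}-1\bigr)$ sends $\mathbb R$ onto
$\T\setminus\{-\omega\}$. So there is a real sequence $(d_j)$, taking each of
its values infinitely often, such that the numbers $\lambda_j=C(d_j)$ form a
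dense subset of $K$. Let $D=\operatorname{diag}(d_j)$, a possibly unbounded
self-adjoint operator. For $\varepsilon\in(0,1]$, to be chosen below, put
\[
V=C(D+\varepsilon A),\qquad T=C(D+\varepsilon N).
\]
Here $V$ is unitary because $D+\varepsilon A$ is self-adjoint. The operator
$T$ is well defined because $G=(I-iD)^{-1}$ is a diagonal contraction and
\[
\bigl(I-i(D+\varepsilon N)\bigr)^{-1}=\sum_{k\ge0}G(i\varepsilon NG)^k .
\]
This series also shows that $T$ is upper triangular with diagonal
$(\lambda_j)$, and that $T-\operatorname{diag}(\lambda_j)$ is compact. As in
\eqref{res}, the resolvent identity shows that $R=T-V$ has rank one.

\emph{The spectrum.}
Both $T$ and $V$ are compact perturbations of
$\operatorname{diag}(\lambda_j)$, so both have essential spectrum $K$. If
$z\notin K$, then $T-z$ is Fredholm of index zero and its range contains every
$E_m$, so it is invertible. Thus $\sigma(T)=K$.

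\emph{The choice of $\varepsilon$.}
Let $X_s$ be the restriction of $D+\varepsilon N$ to $E_s$, where $s\ge2$.
Delete the first column and the last row of $X_s-d_j$. The determinant of the
remaining matrix is a polynomial in $\varepsilon$, in which
$\varepsilon^{s-1}$ has the coefficient $\prod_{k<s}N_{k,k+1}\ne0$. Choose
$\varepsilon$ that is not a root of any of these countably many polynomials.
Then all eigenspaces of every $X_s$ are one-dimensional. Since $C$ is a
M\"obius map, the same holds for $T|_{E_s}=C(X_s)$. So $T|_{E_s}$ has just one
Jordan block for each of its eigenvalues $\lambda$. The size of this block is
$\#\{j\le s:\lambda_j=\lambda\}$, which tends to infinity with $s$.

\emph{Mixing.}
Given $x,y\in E_m$, we want $x_n\to x$ with $T^nx_n\to y$. Decomposing $E_m$
into generalized eigenspaces and using linearity, we may assume that
$x,y\in\ker(T-\lambda)^m$ for one $\lambda\in\{\lambda_1,\dots,\lambda_m\}$.
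For large $s$, the restriction of $T$ to $Z=E_s\cap\ker(T-\lambda)^{2m}$ is a
single Jordan block of size $2m$. So is $\lambda\tau$ on $\PP_{2m}$. Hence
there is an isomorphism $J\colon\PP_{2m}\to Z$ with $TJ=\lambda J\tau$, and
$x=Jp$, $y=Jq$ with $p,q\in\ker(\tau-I)^m=\PP_m$. Define $r_n$ by \eqref{rn}
with $\lambda^{-n}q$ in place of $q$. Since $|\lambda|=1$, we get as before
$r_n\to p$ and $\lambda^n\tau^nr_n\to q$. So $x_n=Jr_n$ is as required.
\end{proof}

The operator $V$ automatically has simple spectrum. Indeed, let $M$ be the
smallest reducing subspace of $V$ containing the one-dimensional range of
$R$, and let $P$ be the orthogonal projection onto $M^\perp$. Then $PT=VP$, so
$\|PT^nx\|=\|Px\|$ for all $x$ and $n$. Hypercyclicity forces $P=0$. The case
$K=\T$ therefore gives a cyclic unitary operator with spectrum $\T$ that has a
hypercyclic rank one perturbation, as asked for in \cite[Problem~2]{BL}.

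\end{document}
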